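\documentclass[11pt]{article}

\usepackage[left=1in,right=1in,top=1in,bottom=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,indentfirst}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Problem}{Problem}

\newcommand{\x}{{\mathbf x}}
\newcommand{\y}{{\mathbf y}}
\newcommand{\z}{{\mathbf z}}
\newcommand{\e}{{\mathbf e}}
\newcommand{\uu}{{\mathbf u}}
\newcommand{\mm}{{\mathbf m}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\g}{{\mathcal G}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Ev}{{\mathcal E}}
\newcommand{\E}{{\mathrm E}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}

\title{All lacunary sequences are Ramsey in the maximum norm}
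\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\chi(\R^n_\infty,\M)$ be the least number of colours in a colouring of $\R^n$ that has no monochromatic max-norm copy of a metric space $\M$. Frankl, Kupavskii, and Sagdeev proved that this number is at most $n+1$ for every infinite $\M$, and exceeds $\log_3 n$ for geometric progressions with a small ratio. They asked which ratios make it unbounded, and whether the growth is linear. We answer both questions by showing that $\chi(\R^n_\infty,\M)=n-O(\log^3 n)$ for every lacunary sequence $\M$, in particular for every convergent geometric progression. Thus their upper bound is asymptotically attained by a single infinite set. As a consequence, we classify convex null sequences: for each of them, the chromatic number either equals $2$ in all dimensions or is asymptotic to $n$.
\end{abstract}

\section{Introduction}

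Euclidean Ramsey theory, founded by Erd\H os, Graham, Montgomery, Rothschild, Spencer, and Straus \cite{EGMRSS1,EGMRSS2}, asks which configurations are unavoidable when a space of high dimension is coloured with a bounded number of colours. The question makes sense for any norm, and we begin with the relevant notation.

By a {\it copy} of a metric space $\M$ we mean its image under a distance-preserving map. We write $\R^n_p$ for $\R^n$ with the $\ell_p$-norm, and $\chi(\R^n_p,\M)$ for the least number of colours in a colouring of $\R^n_p$ under which no copy of $\M$ is monochromatic. Colour classes are arbitrary sets, and need not be measurable. The space $\M$ is {\it $\ell_p$-Ramsey} if this number tends to infinity with $n$.

In the Euclidean norm only finite sets are of interest, since two colours suffice to avoid any infinite set \cite[Theorem~19]{EGMRSS2}. The finite case is delicate; see \cite{Pal,OpenAI} for recent progress on it. For the maximum norm $\|\x\|_\infty=\max_i|x_i|$ the roles are reversed. Kupavskii and Sagdeev \cite{KupSag} proved that every finite metric space with at least two points is $\ell_\infty$-Ramsey, so the classification problem is entirely about infinite sets.

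Frankl, Kupavskii, and Sagdeev discovered that infinite $\ell_\infty$-Ramsey sets exist. Their examples are the geometric progressions $\g(q)=\{0,\,1,\,1+q,\,1+q+q^2,\,\dots\}\subset\R$.

\begin{Theorem}[Frankl--Kupavskii--Sagdeev \cite{FKS}] \label{th FKS}
Let $n\in\N$.
\begin{enumerate}
\item For every infinite metric space $\M$, we have $\chi(\R^n_\infty,\M)\le n+1$. If $\M$ is unbounded, then $\chi(\R^n_\infty,\M)\le 2$.
\item If $q>0$ is sufficiently small in terms of $n$, then $\chi(\R^n_\infty,\g(q))=n+1$.
\item If $0<q<1/32$, then $\chi(\R^n_\infty,\g(q))>\log_3 n$.
\end{enumerate}
\end{Theorem}

In the second part the forbidden set changes with the dimension, so for a fixed set there is an exponential gap between the bounds. The authors of \cite{FKS} asked for a linear lower bound, and conjectured that the exact value is $n+1$ for all $n$ once $q$ is below some absolute constant. They also asked for the threshold value of $q$ at which $\g(q)$ stops being Ramsey. The following result may suggest that this threshold is less than $1$, as it gives $\chi(\R^n_\infty,\g(q))=2$ whenever $1-q<5^{-n}$.

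\begin{Theorem}[Kirova--Sagdeev \cite{KirSag}] \label{th KirSag}
Let $S\subset\R$ be a finite set of diameter at least $5^n$ whose consecutive points are at most $1$ apart. Then $\chi(\R^n_\infty,S)=2$.
\end{Theorem}

The planar case of the second part of Theorem~\ref{th FKS} has an analogue for all polygonal norms \cite{FGST}. To the best of our knowledge, however, no lower bound better than logarithmic has been published for any fixed infinite set. Here we determine the asymptotics for all $q<1$.

\section{New results}

We state the main theorem first, then its consequences for the classification problem, and finally a complementary upper bound.

\subsection{Lacunary sequences}

Given $0<q<1$, we call a set $\T=\{t_0,t_1,\dots\}$ of positive reals {\it $q$-lacunary} if $t_{j+1}\le qt_j$ for all $j\ge0$.

\begin{Theorem} \label{th main}
There is an absolute constant $K$ such that for all $0<q<1$, all $q$-lacunary $\T$, and all $n\ge2$, we have
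\[
n-\frac{K\ln^3 n}{(1-q)^4}\ \le\ \chi(\R^n_\infty,\T)\ \le\ n+1 .
\]
\end{Theorem}

The upper bound is from Theorem~\ref{th FKS}. Since $\g(q)$ is isometric to $\{q^j/(1-q):j\ge0\}$, we get the following.

\begin{Corollary} \label{cor geom}
The progression $\g(q)$ is $\ell_\infty$-Ramsey if and only if $q<1$. For each fixed $0<q<1$, we have $\chi(\R^n_\infty,\g(q))=n-O(\log^3n)$.
\end{Corollary}

This answers both questions from \cite{FKS}. It also proves the conjecture asymptotically, and for all $q<1$ rather than only for small $q$. The exact form of the conjecture remains open.

\subsection{Two dichotomies}

We call a strictly decreasing sequence {\it convex} if its gaps $t_j-t_{j+1}$ do not increase. For such sequences the classification problem has a complete answer, and no intermediate growth occurs.

\begin{Corollary} \label{cor convex}
Let $\T=\{t_0,t_1,\dots\}$ be a convex sequence tending to $0$. If $\sup_j t_{j+1}/t_j<1$, then $\chi(\R^n_\infty,\T)=n-O(\log^3n)$. Otherwise, $\chi(\R^n_\infty,\T)=2$ for all $n\in\N$.
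\end{Corollary}

We can also tell exactly which sets contain an infinite Ramsey subset.

\begin{Corollary} \label{cor subset}
A set $\M\subset\R^d_\infty$ has an infinite $\ell_\infty$-Ramsey subset if and only if it has an accumulation point in $\R^d$. In that case, some infinite $\M'\subset\M$ satisfies $\chi(\R^n_\infty,\M')=n-O(\log^3n)$.
\end{Corollary}

\subsection{The error term}

The next statement shows that the error term in Theorem~\ref{th main} cannot be replaced by an absolute constant, even if $n$ is large in terms of $q$.

\begin{Proposition} \label{prop step}
For all $0<q<1$ and $n\in\N$, we have $\chi(\R^{n+1}_\infty,\g(q))\le\chi(\R^n_\infty,\g(q))+1$. Consequently, if $m\in\N$ and $1-q<5^{-m}$, then $\chi(\R^n_\infty,\g(q))\le n+2-m$ for all $n\ge m$.
\end{Proposition}

\vspace{3mm}

Section~\ref{sec prel} collects some standard tools. Section~\ref{sec main} contains the proof of Theorem~\ref{th main}, and Section~\ref{sec rest} the proofs of the other statements. We close with open problems in Section~\ref{sec concl}.

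\section{Preliminaries} \label{sec prel}

We write $[n]=\{1,\dots,n\}$, denote the standard basis of $\R^n$ by $\e_1,\dots,\e_n$, and measure all distances in the maximum norm. The closure of $P\subset\R$ is $\overline P$.

\subsection{Densities of arbitrary sets}

The following lemma lets us apply probabilistic arguments to non-measurable colourings.

\begin{Lemma} \label{lemma density}
One can assign to every $P\subset\R$ a Borel function $d_P:\R\to[0,1]$ so that each of the following identities holds almost everywhere:
\begin{enumerate}
\item $d_{P\cup P'}=d_P+d_{P'}$ for disjoint $P,P'$;
\item $d_{P-t}(u)=d_P(u+t)$ for $t\in\R$;
\item $d_P=\one_P$ for Borel $P$.
\end{enumerate}
In particular, up to null sets, $d_P$ is monotone and finitely subadditive in $P$, and vanishes outside~$\overline P$.
\end{Lemma}

\begin{proof}
By a theorem of Banach \cite{Banach}, Lebesgue measure extends to a finitely additive translation-invariant measure $m$ on all subsets of $\R$. The function $A\mapsto m(A\cap P)$ on bounded Borel sets is finitely additive and dominated by Lebesgue measure. Hence it is countably additive, and we let $d_P$ be its Radon--Nikodym derivative. The three identities follow from the uniqueness of this derivative.
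\end{proof}

\subsection{An entropy inequality}

Conditioning on an event of non-negligible probability cannot bias many independent bits. We need this well-known principle in the following form.

\begin{Lemma} \label{lemma entropy}
Let $\F_0\subset\F_1\subset\dots$ be a filtration and $\Ev$ be an event of probability $p>0$. For each $j\ge0$, let $\beta_{1j},\dots,\beta_{nj}$ be $\F_{j+1}$-measurable fair bits, mutually independent and jointly independent of $\F_j$. For $a\in\{0,1\}$, put $\pi^a_{ij}=\Pr[\Ev\mid\F_j,\ \beta_{ij}=a]$. Then
\[
\sum_{j\ge0}\sum_{i\in[n]}\E\Big(\sqrt{\pi^1_{ij}}-\sqrt{\pi^0_{ij}}\Big)^2\le4p\ln\frac1p .
\]
\end{Lemma}

\begin{proof}
Put $\pi_j=\Pr[\Ev\mid\F_j]=(\pi^0_{ij}+\pi^1_{ij})/2$ and $\psi(x)=x\ln x$. Condition on $\F_j$ and assume that $\pi_j>0$. Let $\mathrm H$ be the entropy of the vector $(\beta_{1j},\dots,\beta_{nj})$ given $\Ev$. Jensen's inequality, applied conditionally on this vector, gives
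\[
\E[\psi(\pi_{j+1})\mid\F_j]-\psi(\pi_j)\ge\pi_j(n\ln2-\mathrm H).
\]
Given $\Ev$, the $i$-th bit has mean $\pi^1_{ij}/(2\pi_j)$. Entropy is subadditive, and a bit with mean $x$ has entropy at most $\ln2-2(x-\frac12)^2$. So the right-hand side is at least
\[
\sum_i\frac{(\pi^1_{ij}-\pi^0_{ij})^2}{8\pi_j}\ge\frac14\sum_i\Big(\sqrt{\pi^1_{ij}}-\sqrt{\pi^0_{ij}}\Big)^2 .
\]
The resulting inequality is trivial if $\pi_j=0$. Now take expectations and sum over $j$. The sum telescopes, and it remains to use that $\psi\le0$ on $[0,1]$ and $\E\psi(\pi_0)\ge\psi(p)$.
\end{proof}

\section{Lacunary sequences: proof of Theorem~\ref{th main}} \label{sec main}

Fix a $q$-lacunary set $\T=\{t_0,t_1,\dots\}$, an integer $n\ge2$, and a colouring of $\R^n$ with colours from $[r]$ that has no monochromatic copy of $\T$. Put $\gamma=1-q$. We have to show that $n-r=O(\gamma^{-4}\ln^3n)$, so we may assume that $r\le n$ and $\gamma^{-4}\le n$.

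Our starting point is an observation from \cite{FKS}. For every point $\x$, direction $i$, and colour $c$, there is a $j$ such that $c$ is missing from an $(n-1)$-dimensional cube orthogonal to $\e_i$, centred at $\x+t_j\e_i$, and of side about $\gamma t_j$. Moving into this cube removes one colour at the cost of one dimension. The obstacle to iterating is that the move is longer than the cube is wide, so it may take us out of the cubes found earlier.

We make no such moves. Instead, we run a random walk with shrinking steps, and freeze a coordinate when the walk happens to lie on a cube that misses a new colour and is much wider than the current step. Some colour survives this process with probability at least $1/n$. Conditioning on its survival costs at most $\ln n$ in entropy, summed over all scales. We show that this lets the walk avoid the cubes missing that colour in only polylogarithmically many directions.

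Two results are related in spirit, although we use neither. Austin \cite{Austin} showed that $\ell_\infty$-Lipschitz functions on a cube essentially depend on few coordinates. Feng, Lai, and Xiong \cite{FLX} showed that subsets of $\R$ of positive measure contain bi-Lipschitz images of lacunary sequences.

\subsection{Slices and missing colours}

Set
\[
N=\lceil320\gamma^{-2}\rceil,\qquad w=\lceil64\gamma^{-1}\ln n\rceil,\qquad\delta_j=t_j/N,
\]
and let $\ell_j$ be the integer power of $2$ with $\gamma t_j/40<\ell_j\le\gamma t_j/20$. The sequence $\ell_j$ is non-increasing. Since $\sum_{k\ge j}t_k\le t_j/\gamma$ and $q^w\le n^{-64}\le1/N$, we have
\begin{equation} \label{eq scales}
\sum_{k\ge j}2\delta_k\le\frac{\ell_j}4\qquad\mbox{and}\qquad\ell_{j+w}\le\delta_j\le\frac{\ell_j}8 .
\end{equation}

A {\it box} is a product $Q=J_1\times\dots\times J_n$ of nonempty open intervals with rational endpoints. For $i\in[n]$ and any $u\in\R$, define the {\it slice}
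\[
Q[i,u]=\{\x\in\R^n: x_i=u,\ x_k\in J_k\mbox{ for all }k\ne i\}.
\]
Note that it does not depend on $J_i$. The next lemma provides a measurable substitute for the set of colours missing from a slice.

\begin{Lemma} \label{lemma kernel}
For all $i\in[n]$, $u\in\R$, and boxes $Q$, there is a probability distribution $\kappa_i(u,Q)$ on the subsets of $[r]$, Borel in $u$ and independent of the $i$-th side of $Q$, with the following properties. Here $\varphi_{i,c}(u,Q)$ denotes the probability that the random subset contains $c$.
\begin{enumerate}
\item[(a)] If $C\subset[r]$ has positive probability under $\kappa_i(u,Q)$, then every neighbourhood of $u$ contains a $u'$ such that no colour from $C$ occurs in $Q[i,u']$.
\item[(b)] If $Q'\subset Q$, then $\varphi_{i,c}(u,Q')\ge\varphi_{i,c}(u,Q)$.
\item[(c)] Let $\x\in\R^n$, and for each $j\ge0$ let $Q^j$ be a box all of whose points are within $10\ell_j$ of $\x$. Then $\sum_j\varphi_{i,c}(u+t_j,Q^j)\ge\frac12$ for almost every $u\in\R$.
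\end{enumerate}
\end{Lemma}

\begin{proof}
Fix $i$. Let $P(Q,C)$ be the set of those $u$ for which $C$ is exactly the set of colours missing from $Q[i,u]$, and put $P_c(Q)=\bigcup_{C\ni c}P(Q,C)$. There are countably many boxes. So, by Lemma~\ref{lemma density}, there is a Borel null set $Z$ outside which
\[
\sum_Cd_{P(Q,C)}=1,\qquad\sum_{C\ni c}d_{P(Q,C)}=d_{P_c(Q)}\le d_{P_c(Q')},\qquad d_{P(Q,C)}\le\one_{\overline{P(Q,C)}}
\]
for all boxes $Q'\subset Q$, all $C$, and all $c$.

For $u\in Z$, let the random subset be empty. For $u\notin Z$, toss a fair coin. On heads, output $C$ with probability $d_{P(Q,C)}(u)$. On tails, pick $c\in[r]$ uniformly, and output $\{c\}$ if $u\in\overline{P_c(Q)}$ and the empty set otherwise. Then, for $u\notin Z$,
\[
\varphi_{i,c}(u,Q)=\frac12\,d_{P_c(Q)}(u)+\frac1{2r}\,\one_{\overline{P_c(Q)}}(u),
\]
and properties (a) and (b) are immediate.

To prove (c), we first check that the sets $W_j=P_c(Q^j)-t_j$ cover $\R$. If $u$ belongs to none of them, then each slice $Q^j[i,u+t_j]$ contains a point $\x^j$ of colour $c$. For $j<j'$ and $k\ne i$, we have
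\[
|x^j_k-x^{j'}_k|\le20\ell_j\le\gamma t_j\le t_j-t_{j'}=x^j_i-x^{j'}_i .
\]
So these points form a monochromatic copy of $\T$, a contradiction.

Now discard the null set $\bigcup_j(Z-t_j)$. If $u\in\overline{W_j}$ for infinitely many $j$, then the sum in (c) diverges. Otherwise, for some $k$, the point $u$ lies in the Borel set $\R\setminus\bigcup_{j>k}\overline{W_j}$. This set is covered by $W_0,\dots,W_k$. By Lemma~\ref{lemma density}, almost everywhere on it we have $\sum_{j\le k}d_{P_c(Q^j)}(u+t_j)\ge1$, as required.
\end{proof}

Given $\y\in\R^n$ and $a\in\N$, let $Q_j(\y,a)$ be the open cube of radius $a\ell_j$ centred at $\ell_j\lfloor\y/\ell_j\rfloor$, where the rounding is coordinate-wise. It is a box. It contains all points within $(a-1)\ell_j$ of $\y$, and all its points are within $(a+1)\ell_j$ of $\y$.

\subsection{The random walk}

A {\it state} is a triple $S=(\y,I,R)$, where $\y\in\R^n$ is the position, $I\subset[n]$ is the set of {\it free} directions, and $R\subset[r]$ is the set of {\it remaining} colours. We write $S+t\e_i$ for $(\y+t\e_i,I,R)$.

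We define a Markov chain $S_j=(\y^j,I_j,R_j)$, $j\ge0$. Put $I_0=[n]$ and $R_0=[r]$, and let $\y^0$ be uniform in $[0,L]^n$, where $L$ is a large number to be chosen in Lemma~\ref{lemma shift}. Step $j$ turns $S_j$ into $S_{j+1}$ as follows.

\begin{enumerate}
\item For each $i\in[n]$, sample $\xi^j_i$ uniformly from $[0,2\delta_j]$, and declare $i$ {\it active} with probability $\frac1{2w}$. Move to the point $\z^j=\y^j+\sum_{i\in I_j}\xi^j_i\e_i$. If $j<w$, the step ends here.

\item Sample $\bm\alpha^j$ uniformly from $[0,\ell_{j-w})^n$. Consider the {\it coarse} grid $\bm\alpha^j+\ell_{j-w}\Z^n$ and its refinement, the {\it fine} grid $\bm\alpha^j+\ell_j\Z^n$. Let $\mm^j$ and $\uu^j$ be the centres of the (half-open) coarse and fine cells that contain $\z^j$, respectively. Put $V^j=Q_{j-w}(\mm^j,2)$.

\item For each active $i\in I_j$, draw a set $C^j_i$ from $\kappa_i(u^j_i,V^j)$. Go through these $i$ in increasing order. If $C^j_i$ contains a colour that still remains, then {\it freeze} $i$: change the $i$-th coordinate of the position to $u^j_i$, delete $i$ from the free directions, and delete all of $C^j_i$ from the remaining colours. Otherwise, do nothing.
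\end{enumerate}

The draw of $C^j_i$ is implemented by a uniform random variable reserved for the pair $(i,j)$. These variables, the activity indicators, and all $y^0_i$, $\xi^j_i$, $\alpha^j_i$ are mutually independent; we call them the {\it inputs}. Let $\F_j$ be generated by $\y^0$ and the inputs of steps $0,\dots,j-1$.

From step $j$ onwards, a coordinate drifts by at most $\ell_j/4$ and makes at most one jump, of length at most $\ell_j/2$. So the positions converge to a point $\y^\infty$, and any two of the points $\y^j,\z^j,\y^{j+1},\z^{j+1},\dots,\y^\infty$ are within $\ell_j$ of each other. Put $U^j=Q_j(\y^j,6)$. By \eqref{eq scales}, the point $\mm^{j+w}$ is within $\ell_j$ of $\y^\infty$ and within $3\ell_j/2$ of $\y^j$. Therefore,
\begin{equation} \label{eq boxes}
\y^\infty\in V^{j+w}\subset U^j,\quad\mbox{and all points of $U^j$ are within $8\ell_j$ of }\y^\infty .
\end{equation}
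Put $I_\infty=\bigcap_jI_j$ and $R_\infty=\bigcap_jR_j$. Each freezing deletes a colour, so
\begin{equation} \label{eq free}
|I_\infty|\ge n-r .
\end{equation}

\begin{Lemma} \label{lemma survive}
Almost surely, $R_\infty$ is nonempty.
\end{Lemma}

\begin{proof}
If $i$ is frozen at step $j$, then $y^\infty_i=u^j_i$. By Lemma~\ref{lemma kernel}(a), there is $y'_i$ arbitrarily close to $y^\infty_i$ such that no colour from $C^j_i$ occurs in $V^j[i,y'_i]$. For $i\in I_\infty$, put $y'_i=y^\infty_i$. Finitely many boxes $V^j$ are involved, and they are open and contain $\y^\infty$. So we may choose $\y'$ inside all of them. Then $\y'$ lies in each of the above slices, and hence its colour is never deleted.
\end{proof}

By this lemma, we can fix a colour $c$ such that the event $\Ev=\{c\in R_\infty\}$ has probability at least $1/n$. From now on we write $\varphi_i$ for $\varphi_{i,c}$. By Jensen's inequality, for any bounded or non-negative random variable $X$,
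\begin{equation} \label{eq Jensen}
\E\big[\one_\Ev\,e^X\big]\le1\quad\mbox{implies}\quad\E[X\mid\Ev]\le\ln n .
\end{equation}

\subsection{Shifts along a free direction}

Let $\mu_{ij}$ be the law of $S_j$, restricted to the states in which $i$ is free. Freezing destroys the uniformity of the position. Nevertheless, $\mu_{ij}$ is still comparable with its shifts by up to $t_j$ in direction $i$.

\begin{Lemma} \label{lemma shift}
If $L$ is large enough, then there are $\varepsilon_{ij}\ge0$ with $\sum_{i,j}\varepsilon_{ij}\le1/n$ such that the following holds. For all $i\in[n]$, $j\ge0$, $0\le t\le t_j$, and all measurable functions $f$ on states with values in $[0,1]$,
\[
\int f(S+t\e_i)\,d\mu_{ij}(S)\le2\int f\,d\mu_{ij}+\varepsilon_{ij}.
\]
\end{Lemma}

\begin{proof}
Fix $i$ and $j$. Let $A$ be the event that $i$ is inactive at all steps $k$ with $j-w\le k<j$. Then $\Pr[A]\ge\frac12$. Let $\nu$ be the law of $S_j$ given $A$, again restricted to the states in which $i$ is free. Clearly, $\nu\le2\mu_{ij}$. Also $\mu_{ij}\le\nu$, because making $i$ inactive at these steps does not change $S_j$ in any run with $i\in I_j$. So it is enough to prove that
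\begin{equation} \label{eq nu}
\int f(S+t\e_i)\,d\nu(S)\le\int f\,d\nu+\varepsilon_{ij}.
\end{equation}

Condition on $A$, fix all inputs except $s=y^0_i$, and regard the run as a function of $s\in[0,L]$. The {\it record} at time $k$ is the list of all freezings made before step $k$, each with its step, direction, new coordinate value, and deleted colours. It is a piecewise constant function of $s$. Let $\Gamma_k$ be the finite set consisting of $0$, $L$, and the points where this function jumps. Put $b_k=\E[\,|\Gamma_k|\mid A]/L$.

If $[s,s+t]$ misses $\Gamma_j$, then the runs from $s$ and $s+t$ have the same record at time $j$. If, in addition, $i$ is still free, then their states at time $j$ differ exactly by $t\e_i$. The other values of $s$ have measure at most $t|\Gamma_j|$. Hence \eqref{eq nu} holds with $\varepsilon_{ij}=t_jb_j$.

It remains to estimate $b_j$. We have $b_k=2/L$ for $k\le w$. For $w\le k<j$, put
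\[
\lambda_k=\begin{cases}\ell_k&\mbox{if }k<j-w,\\ \ell_{k-w}&\mbox{if }k\ge j-w.\end{cases}
\]
Between consecutive points of $\Gamma_k$, the freezings at step $k$ depend on $s$ only through the cell of $\alpha^k_i+\lambda_k\Z$ that contains $s+\xi^0_i+\dots+\xi^k_i$. Indeed, the fine cell determines the coarse one, and for $k\ge j-w$ the direction $i$ is inactive, so $u^k_i$ is not used. Thus $\Gamma_{k+1}\setminus\Gamma_k$ lies in a uniformly random translate $\Lambda$ of $\lambda_k\Z$, which is independent of $\Gamma_k$.

Given $\Gamma_k$, the expected number of points of $\Lambda$ within $\gamma\lambda_k/4$ of $\Gamma_k$ is at most $\gamma|\Gamma_k|/2$. Consider any other point of $\Gamma_{k+1}\setminus\Gamma_k$. On at least one side of it, something is frozen at step $k$, and this persists on the adjacent open interval of length $\gamma\lambda_k/4$. These intervals are disjoint and lie in $[0,L]$. Let $p_k$ be the unconditional probability that something is frozen at step $k$. Given $A$, this probability is at most $2p_k$, and so
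\[
b_{k+1}\le\Big(1+\frac\gamma2\Big)b_k+\frac{8p_k}{\gamma\lambda_k}\le q^{-1/2}\,b_k+\frac{8p_k}{\gamma\lambda_k}.
\]
In both cases of the definition of $\lambda_k$, we have
\[
\frac{t_j}{\lambda_k}\le\frac{40}\gamma\,q^{\max\{j-k,\,w\}}\le\frac{40}\gamma\,q^{3(j-k)/4+w/4}.
\]
Solving the recurrence, we obtain
\[
\varepsilon_{ij}\le\frac{2t_0}L\,q^{j/2}+\frac{320}{\gamma^2}\,q^{w/4}\sum_{w\le k<j}p_k\,q^{(j-k)/4}.
\]
Every run has at most $n$ freezings, so $\sum_kp_k\le n$. Moreover, $\sum_{d\ge1}q^{d/4}\le4/\gamma$ and $q^{w/4}\le n^{-16}$. Hence the second terms, summed over all $i$ and $j$, give at most $1280\gamma^{-3}n^{-14}\le1280n^{-13}\le\frac1{2n}$. The first terms also sum to at most $\frac1{2n}$ if $L$ is large.
\end{proof}

\subsection{Three estimates}

Fix $L$ as in Lemma~\ref{lemma shift}. For a state $S=(\y,I,R)$ with $i\in I$, define
\[
h_{ij}(S)=\E\,\varphi_i\Big(y_i+\sum_{k\ge j}\xi^k_i,\ Q_j(\y,6)\Big),
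\]
and put $h_{ij}(S)=0$ if $i\notin I$. Informally, this is the chance that the $i$-th coordinate, if never frozen, ends up on a slice of scale $\ell_j$ that misses $c$. We compare the two random sums
\[
H=\sum_{i,j}h_{ij}(S_j)\qquad\mbox{and}\qquad H^+=\sum_{i,j}h_{ij}(S_j+t_j\e_i).
\]
First, $H^+$ is large because there is no monochromatic copy of $\T$.

\begin{Lemma} \label{lemma large}
We have $(n-r)\ln2\le2\,\E[H^+\mid\Ev]+\ln n$.
\end{Lemma}

\begin{proof}
For $i\in[n]$ and $j\ge0$, put $x_i=y^0_i+\sum_{k\ge0}\xi^k_i$ and
\[
X_{ij}=\one_{\{i\in I_j\}}\,\varphi_i(x_i+t_j,U^j),\qquad Y_{ij}=1+\min\Big\{1,\ 2\sum_{k<j}X_{ik}\Big\}.
\]
Write $h^+_{ij}=h_{ij}(S_j+t_j\e_i)$. Since $\varphi_i$ ignores the $i$-th side of the box, $\E[X_{ij}\mid\F_j]=h^+_{ij}$. As $Y_{ij}\ge1$, it follows that
\[
\E[Y_{i,j+1}\mid\F_j]\le\E[Y_{ij}\mid\F_j]+2h^+_{ij}\le e^{2h^+_{ij}}\,\E[Y_{ij}\mid\F_j].
\]
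Given $\F_j$, the variables $x_1,\dots,x_n$ are independent, and both $Y_{ij}$ and $Y_{i,j+1}$ are functions of $x_i$ alone. So we may multiply these inequalities over $i$. This shows that the expectation of
\[
Z_j=\prod_{i\in[n]}\Big(Y_{ij}\exp\Big(-2\sum_{k<j}h^+_{ik}\Big)\Big)
\]
does not increase with $j$. Since $Z_0=1$, we can apply \eqref{eq Jensen} to $\ln Z_j$ and get
\begin{equation} \label{eq Y}
\E\Big[\sum_i\ln Y_{ij}\ \Big|\ \Ev\Big]\le2\,\E[H^+\mid\Ev]+\ln n .
\end{equation}

We claim that, almost surely, $Y_{ij}\to2$ as $j\to\infty$ for all $i\in I_\infty$. Fix $i$ and all inputs except $y^0_i$. The trajectory of any other coordinate is then determined by the step at which it is frozen, if there is one. Hence, apart from the $i$-th sides, only countably many sequences $(U^j)_{j\ge0}$ arise as $y^0_i$ varies. By \eqref{eq boxes}, Lemma~\ref{lemma kernel}(c) applies to each of them. Since $x_i-y^0_i$ is fixed, we get $\sum_j\varphi_i(x_i+t_j,U^j)\ge\frac12$ for almost every $y^0_i$, which proves the claim. Now let $j\to\infty$ in \eqref{eq Y} and use \eqref{eq free}.
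\end{proof}

Second, $H$ is small on $\Ev$, since otherwise $c$ would have been deleted.

\begin{Lemma} \label{lemma small}
We have $\E[H\mid\Ev]\le16w(w+1)\ln n$.
\end{Lemma}

\begin{proof}
Fix $j$ and condition on $\F_j$. For $i\in I_j$, let $A_i$ be the event that $i$ is inactive at steps $j,\dots,j+w-1$ and active at step $j+w$. Then $\Pr[A_i]\ge\frac1{4w}$. Put $\ell=\ell_{j+w}$, and let $v_i$ be the centre of the cell of $\alpha^{j+w}_i+\ell\Z$ that contains $y^j_i+\xi^j_i+\dots+\xi^{j+w}_i$. All the events $A_i$ and variables $v_i$ are mutually independent.

If $A_i$ holds, then $u^{j+w}_i=v_i$ and a set $C^{j+w}_i$ is drawn. Given everything that precedes the draws of step $j+w$, these sets are independent. By \eqref{eq boxes} and Lemma~\ref{lemma kernel}(b), the set $C^{j+w}_i$ contains $c$ with probability at least $\varphi_i(v_i,U^j)$. If one of the sets contains $c$, then $c\notin R_{j+w+1}$. Thus
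\begin{equation} \label{eq product}
\Pr[c\in R_{j+w+1}\mid\F_j]\le\one_{\{c\in R_j\}}\prod_{i\in I_j}\Big(1-\frac1{4w}\,\E[\varphi_i(v_i,U^j)\mid\F_j]\Big).
\end{equation}

We have $v_i=y^j_i+\xi^j_i+\dots+\xi^{j+w}_i+\eta$, where $\eta$ is uniform on $[-\ell/2,\ell/2]$ and independent of the other terms. The definition of $h_{ij}(S_j)$ involves the same sum with $\eta$ replaced by $b=\sum_{k>j+w}\xi^k_i\in[0,\ell/4]$. Since $\ell\le\delta_j$, the density of $\xi^j_i+\eta$ is at least $\frac14\cdot\frac1{2\delta_j}$ on $[0,2\delta_j+\ell/4]$. So, for each value of $b$, it is at least a quarter of the density of $\xi^j_i+b$. Hence $\E[\varphi_i(v_i,U^j)\mid\F_j]\ge h_{ij}(S_j)/4$, and \eqref{eq product} gives
\[
\Pr[c\in R_{j+w+1}\mid\F_j]\le\one_{\{c\in R_j\}}\exp\Big(-\frac1{16w}\sum_ih_{ij}(S_j)\Big).
\]

For $0\le a\le w$, let $H_a$ be the part of $H$ with $j\equiv a\pmod{w+1}$. Iterating the last inequality along this residue class, we obtain $\E[\one_\Ev\exp(H_a/(16w))]\le1$. By \eqref{eq Jensen}, $\E[H_a\mid\Ev]\le16w\ln n$, and it remains to sum over $a$.
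\end{proof}

Third, conditioning on $\Ev$ cannot make $H^+$ much larger than $H$.

\begin{Lemma} \label{lemma compare}
We have $\E[H^+\mid\Ev]\le4\,\E[H\mid\Ev]+22(N+1)^2\ln n$.
\end{Lemma}

\begin{proof}
For any state $S$, let $\pi_j(S)$ be the probability that $c$ remains forever when the chain is started from $S$ at step $j$. By the Markov property, $\pi_j(S_j)=\Pr[\Ev\mid\F_j]$. Suppose that $i$ is free in $S$. Let $\pi^0_{ij}(S)$ and $\pi^1_{ij}(S)$ be the same probability given $\xi^j_i<\delta_j$ and given $\xi^j_i\ge\delta_j$, respectively. The chain depends on $y^j_i$ and $\xi^j_i$ only through their sum, so
\begin{equation} \label{eq halves}
\pi_j(S)=\frac{\pi^0_{ij}(S)+\pi^1_{ij}(S)}2\qquad\mbox{and}\qquad\pi^1_{ij}(S)=\pi^0_{ij}(S+\delta_j\e_i).
\end{equation}
Put $\Delta_{ij}=\big(\sqrt{\pi^1_{ij}}-\sqrt{\pi^0_{ij}}\big)^2\in[0,1]$. Lemma~\ref{lemma entropy} yields
\begin{equation} \label{eq energy}
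\sum_{i,j}\int\Delta_{ij}\,d\mu_{ij}\le4\Pr[\Ev]\ln n .
\end{equation}

Consider the numbers $a_m=\big(\pi^0_{ij}(S+m\delta_j\e_i)\big)^{1/2}$ for $0\le m\le N+1$. By \eqref{eq halves}, we have $(a_{m+1}-a_m)^2=\Delta_{ij}(S+m\delta_j\e_i)$. Moreover, $\sqrt{\pi_j(S)}$ lies between $a_0$ and $a_1$, while $\sqrt{\pi_j(S+t_j\e_i)}$ lies between $a_N$ and $a_{N+1}$. These two square roots thus differ by at most $\sum_{m=0}^N|a_{m+1}-a_m|$. By the Cauchy--Schwarz inequality,
\[
\pi_j(S)\le2\pi_j(S+t_j\e_i)+2(N+1)\sum_{m=0}^N\Delta_{ij}(S+m\delta_j\e_i).
\]
Multiply this by $h_{ij}(S+t_j\e_i)\le1$, integrate against $\mu_{ij}$, and apply Lemma~\ref{lemma shift} to the functions $\pi_jh_{ij}$ and $\Delta_{ij}$. We get
\[
\int\pi_j(S)\,h_{ij}(S+t_j\e_i)\,d\mu_{ij}(S)\le4\int\pi_jh_{ij}\,d\mu_{ij}+4(N+1)^2\Big(\int\Delta_{ij}\,d\mu_{ij}+\varepsilon_{ij}\Big).
\]
Summing over $i$ and $j$ and using \eqref{eq energy}, we arrive at
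\[
\E[\one_\Ev H^+]\le4\,\E[\one_\Ev H]+4(N+1)^2\Big(4\Pr[\Ev]\ln n+\frac1n\Big).
\]
To finish, divide by $\Pr[\Ev]\ge1/n$ and note that $4\le6\ln n$.
\end{proof}

Lemmas~\ref{lemma large}, \ref{lemma small}, and~\ref{lemma compare} together give
\[
(n-r)\ln2\le\big(128w(w+1)+44(N+1)^2+1\big)\ln n=O\big(\gamma^{-2}\ln^3n+\gamma^{-4}\ln n\big)
\]
with an absolute implied constant. This proves Theorem~\ref{th main}. \qed

\section{Consequences and the upper bound} \label{sec rest}

\subsection{Proofs of the corollaries}

Corollary~\ref{cor geom} is immediate from Theorems~\ref{th FKS} and~\ref{th main}, since $\g(q)$ is unbounded for $q\ge1$.

\begin{proof}[Proof of Corollary~\ref{cor convex}]
The first case is Theorem~\ref{th main}. In the second case, given $n$, we can find $j$ with $t_j>5^n(t_j-t_{j+1})$, and then $k$ with $t_j-t_k\ge5^n(t_j-t_{j+1})$. By convexity, the largest gap of $\{t_j,\dots,t_k\}$ is $t_j-t_{j+1}$. After rescaling, Theorem~\ref{th KirSag} gives a $2$-colouring with no monochromatic copy of this subset of $\T$.
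\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor subset}]
If $\M$ has no accumulation point, then all its infinite subsets are unbounded, and Theorem~\ref{th FKS} applies. Otherwise, take a convergent sequence of distinct points of $\M$, and label each pair of them by a coordinate in which their distance is attained. By Ramsey's theorem, some infinite subsequence uses a single label, and hence is isometric to a convergent sequence of distinct reals. Pass to a further subsequence that lies on one side of the limit and whose distance to the limit at least halves at each term. It is isometric to a $\frac12$-lacunary set, so Theorem~\ref{th main} applies.
\end{proof}

\subsection{Proof of Proposition~\ref{prop step}}

The argument is a variant of the $(n+1)$-colouring from \cite{FKS}. Put $\g=\g(q)$ and $r=\chi(\R^n_\infty,\g)$.

First, we find $\varepsilon>0$ and sets $W_0,\dots,W_r\subset\R$, pairwise at distance at least $\varepsilon$, each of which meets every translate of $\g$ and of $-\g$. Here we follow Erd\H os and Lov\'asz \cite{ErLo}. Let $F$ consist of $k$ points of $\g$. Choose $\varepsilon$ so that all gaps of $F$ exceed $5\varepsilon$, and a multiple $p$ of $\varepsilon$ greater than $\operatorname{diam}F+5\varepsilon$. Cut $\R/p\Z$ into half-open arcs of length $\varepsilon$, and label them by $0,\dots,r$ uniformly and independently. Let $W_c$ be the preimage in $\R$ of those arcs that have label $c$ and whose two neighbours also have label $c$. Distinct sets $W_c$ are at least $\varepsilon$ apart.

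A translate of $\pm F$ misses $W_c$ with probability $(1-(r+1)^{-3})^k$, and this event is determined by the labels of the $k$ occupied arcs and their neighbours. A fixed arc belongs to at most $2k(k+1)$ of the possible sets of occupied arcs. Indeed, while one point of $\pm F$ slides along it, every other point changes its arc at most once. So each bad event shares labels with $O(rk^3)$ others. For large $k$, the Local Lemma \cite{ErLo} gives a labelling that avoids all of them.

Now let $\g'$ be a tail of $\g$ of diameter less than $\varepsilon$. It is similar to $\g$, so some colouring $f:\R^n\to[r]$ has no monochromatic copy of $\g'$. Give a point $(\x,u)\in\R^n\times\R$ the colour $0$ if $u\in W_{f(\x)}$, and the colour $f(\x)$ otherwise. For each $0\le c\le r$, no point with $u\in W_c$ gets colour $c$.

Assume that some copy of $\g$ has colour $c$. Consider a coordinate in which the distance between its first point and its limit point is attained. By the triangle inequality, the projection on this coordinate is an isometry on the copy, so its image is a translate of $\pm\g$. This image meets $W_c$, and therefore the coordinate is not the last one. It follows that deleting the last coordinate maps the tail of our copy to a copy of $\g'$ in $\R^n_\infty$. If $c\ne0$, then $f$ equals $c$ on it. If $c=0$, then the last coordinates of the tail differ by less than $\varepsilon$, so they lie in a single set $W_{c'}$, and $f$ equals $c'$ on it. Both cases contradict the choice of $f$.

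This proves the first statement. If $1-q<5^{-m}$, then $\chi(\R^m_\infty,\g)=2$ by Theorem~\ref{th KirSag}, and the second statement follows by induction on $n$. \qed

\section{Concluding remarks} \label{sec concl}

By Proposition~\ref{prop step} and Theorem~\ref{th main}, the difference $n+1-\chi(\R^n_\infty,\g(q))$ is non-decreasing in $n$ and grows at most as fast as $\log^3n$. The conjecture from \cite{FKS} says that it vanishes identically for small $q$, while we have seen that it is positive for all $n\ge2$ if $q>24/25$.

\begin{Problem}
Given $0<q<1$, is the difference $n+1-\chi(\R^n_\infty,\g(q))$ bounded in $n$?
\end{Problem}

Two of the three logarithms in our bound come from the delay $w$, and they may well be an artefact of the proof. The third is the cost of conditioning on the surviving colour, and removing it seems to require a new idea.

Theorem~\ref{th main} is uniform in $q$. For instance, it gives $\chi(\R^n_\infty,\g(q))=(1+o(1))n$ as long as $1-q\ge n^{-1/5}$. It would be interesting to know how fast $q$ may tend to $1$ before this asymptotic equality fails.

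Finally, our argument uses that the distance from each point of $\T$ to the rest of $\T$ is at least a fixed proportion of its distance to the limit point. We do not know what happens for sets with infinitely many accumulation points, the simplest example being the following.

\begin{Problem}
Given $0<q<1$, is the set $\g(q)\times\g(q)\subset\R^2_\infty$ $\ell_\infty$-Ramsey?
\end{Problem}

\end{document}
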